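# ON THE RELATIONS BETWEEN DIVISOR CLASSES ON AN ABELIAN VARIETY

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be an abelian variety over an algebraically closed field, and let $\mathcal D(X)$ be the subring of its Chow ring generated by all divisor classes. We give generators for the ideal of all relations in $\mathcal D(X)$. They are of two kinds: translates of numerically trivial powers of symmetric classes, and power sums over complete intersections in the dual abelian variety.

We also prove that a polynomial in divisors is determined by the zero-cycles obtained by intersecting it with symmetric divisors. Both results extend to all Beauville layers what Moonen proved for the layers $0$ and $1$. As an application, we solve the equation $d^2=0$ for algebraically trivial divisors, over any field, on an abelian variety defined over $\overline{\mathbb F}_p$.

**Contents.** Introduction. 1. Some inputs from Fourier and Lefschetz theory. 2. Duality with values in zero-cycles. 3. Relations between algebraically trivial divisors. 4. The presentation. 5. Examples. 6. Application: injectivity results. References.

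## Introduction

**0.1.** Let $X$ be an abelian variety of dimension $g$ over a field $k$. Its Chow ring carries Beauville's bigrading $\mathrm{CH}(X)=\bigoplus \mathrm{CH}^j_{(s)}(X)$; see [2], [6]. We call $\bigoplus_j\mathrm{CH}^j_{(s)}(X)$ the layer $s$. One expects that the negative layers vanish, that layer $0$ injects into cohomology, and that the Abel–Jacobi map is injective on layer $1$.

Answering a question of Voisin, Moonen [13] proved the statement about layer $0$ for the subring $\mathcal D(X)$ generated by divisors. This also follows from O'Sullivan's work [14]. Moonen further proved the statement about layer $1$ of $\mathcal D(X)$ when $\mathrm{End}^0(X)$ is simple. The remaining layers are invisible to both cycle maps, and they are often infinite dimensional. The first purpose of this paper is to find the relations in all layers at once.

Suppose $k$ is algebraically closed. Write $N=\mathrm{CH}^1_{(0)}(X)$ for the space of symmetric divisor classes. For $\ell\in N_{\mathbb C}$, let $\nu(\ell)$ be the largest $n\ge 0$ such that $\ell^n$ is not numerically trivial. Write $t_a$ for translation by $a\in X(k)$. For a point $x$ of the dual variety $X^t$, let $d_x$ be the corresponding algebraically trivial class on $X$. Fix a symmetric ample line bundle $M$ on $X^t$.

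**Theorem 1.** — *The kernel of $\mathrm{Sym}\bigl(\mathrm{CH}^1(X)_{\mathbb C}\bigr)\to\mathrm{CH}(X)_{\mathbb C}$ is the ideal generated by the following elements:*

(R1) *the powers $(t_a^*\ell)^{\nu(\ell)+1}$, for $\ell\in N_{\mathbb C}$ and $a\in X(k)$;*

(R2) *the sums $\sum_x n_x\,d_x^{\,s}$, for $2\le s\le g$, where $\sum_x n_x[x]=H_1\cdots H_g$ is a proper intersection of divisors $H_i\in|M^{\otimes m_i}|$ on $X^t$.*

**0.2.** Our second result is a form of Poincaré duality in which intersection numbers are replaced by zero-cycles.

**Theorem 2.** — *Let $k$ be any field, and let $y\in\mathcal D(X)$ have codimension $j\le g$. If $y\cdot\ell^{g-j}=0$ in $\mathrm{CH}_0(X)$ for every ample $\ell\in N$, then $y=0$.*

*If $k$ is algebraically closed, then for every $z\in\mathrm{CH}^j(X)$ there is a unique $y\in\mathcal D(X)$ of codimension $j$ with $y\cdot\ell^{g-j}=z\cdot\ell^{g-j}$ for all $\ell\in N$.*

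Thus any injectivity statement for zero-cycles propagates to $\mathcal D(X)$; see Corollary 6.1. In layer $0$ this recovers Moonen's theorem. In layer $1$ it removes the assumption on $\mathrm{End}^0(X)$.

**0.3.** In layer $2$ the basic question is when $d_x^2$ vanishes. Voisin [19] studies this on very general complex abelian varieties. We give a complete answer in a different situation.

**Theorem 3.** — *Let $X_0$ be an abelian variety over $\mathbb F=\overline{\mathbb F}_p$, let $k\supset\mathbb F$ be algebraically closed, and let $x\in X_0^t(k)$. Then $d_x^2=0$ in $\mathrm{CH}^2(X_{0,k})$ if and only if either $\mathbb F(x)$ has transcendence degree at most $1$, or a non-zero multiple of $x$ lies in a supersingular abelian subvariety.*

**0.4.** These results fall short of the central problem. We do not prove Beauville's conjectures for cycles that are not polynomials in divisors. Moreover, Theorem 1 lists generators for the relations but gives no procedure for deciding whether a given polynomial lies in the ideal they generate.

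The main tool is Moonen's lifting to Chow groups of the Lie algebra of Looijenga and Lunts [12], which builds on Künnemann's Lefschetz theory [11]. The proof of Theorem 2 adapts his argument in [13], §8.

Several parts of Theorem 1 have antecedents.

- In layer $0$, the relations (R1) are the analogue of the Verbitsky–Bogomolov relations [4]. For powers of a general abelian variety, compare [18] and [5].
- The relations (R2) are a Fourier dual form of Weil reciprocity. Descriptions of zero-cycles of this kind go back to Bloch [3] and Somekawa [16]; see also [8] and [10].

The point of Theorem 1 is that no further relations appear when symmetric and algebraically trivial classes are mixed, whatever the endomorphism algebra and the characteristic. Subrings generated by divisors were also studied by Polishchuk [15].

*Conventions.* — Chow groups have rational coefficients. A subscript $\mathbb C$ denotes extension of coefficients, never of the ground field. An abelian variety over an algebraically closed field is supersingular if it is isogenous to a power of a supersingular elliptic curve.

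## 1. Some inputs from Fourier and Lefschetz theory

**1.1.** In Sections 1 and 2 the field $k$ is arbitrary. By definition, $[m]^*$ acts on $\mathrm{CH}^j_{(s)}(X)$ as $m^{2j-s}$. We use the following facts from [1], [2] and [6].

The Fourier transform $\mathcal F\colon\mathrm{CH}(X^t)\to\mathrm{CH}(X)$ maps $\mathrm{CH}^j_{(s)}(X^t)$ bijectively to $\mathrm{CH}^{g-j+s}_{(s)}(X)$. We have $\mathrm{CH}^j_{(s)}(X)=0$ for $s>j$, and $\mathrm{CH}^g_{(0)}(X)=\mathbb Q\cdot[0]$. Further, $\mathrm{CH}^1(X)=N\oplus P$ with $P=\mathrm{CH}^1_{(1)}(X)$. The map $x\mapsto d_x$ is an isomorphism $X^t(k)\otimes\mathbb Q\to P$, and
$$\mathcal F[x]=\exp(d_x).\tag{1.1.1}$$

Put $K=\bigoplus_s\mathrm{CH}^s_{(s)}(X)=\mathcal F\bigl(\mathrm{CH}_0(X^t)\bigr)$. If $k$ is algebraically closed, zero-cycles are spanned by rational points. By (1.1.1), $K$ is then the subalgebra generated by $P$.

**1.2.** Let $\mathfrak g=\mathfrak g_{-2}\oplus\mathfrak g_0\oplus\mathfrak g_2$ be the reductive Lie algebra of matrices
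$$\begin{pmatrix}\alpha&\beta\\ \gamma&-\alpha^t\end{pmatrix}\in\mathrm{End}^0(X\times X^t)$$
with $\beta$ and $\gamma$ symmetric. Here $\beta\in\mathfrak g_{-2}$, $\alpha\in\mathfrak g_0$ and $\gamma\in\mathfrak g_2$. We have
$$[\beta,\gamma]=\beta\gamma,\qquad[\alpha,\gamma]=-\alpha^t\gamma-\gamma\alpha.\tag{1.2.1}$$

By [13], Theorems 5.6 and 6.2, $\mathfrak g$ acts on $\mathrm{CH}(X)$, and this module is a direct sum of finite dimensional irreducible modules. The action is described in [13], 5.3 and 5.4, as follows.

(a) An element $\gamma\in\mathfrak g_2$ acts as multiplication by a class $\ell(\gamma)$. The map $\gamma\mapsto\ell(\gamma)$ is an isomorphism $\mathfrak g_2\to N$, and $t_a^*\ell(\gamma)=\ell(\gamma)+d_{\gamma(a)}$.

(b) An element of $\mathfrak g_{-2}$ maps $\mathrm{CH}^j_{(s)}$ to $\mathrm{CH}^{j-1}_{(s)}$. In particular, it kills $K$.

(c) An element $\alpha\in\mathfrak g_0$ acts as $\frac12\mathrm{trace}(\alpha)-\partial_\alpha$. Here $\partial_\alpha y$ is the coefficient of $m$ in $(1+m\alpha)^*y$, which is a polynomial in $m$. Thus $\partial_\alpha$ is a derivation, with
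$$\partial_\alpha d_x=d_{\alpha^t(x)},\qquad\partial_\alpha\ell(\gamma)=\ell(\alpha^t\gamma+\gamma\alpha).$$

Each layer is therefore a $\mathfrak g$-submodule. The element $-\mathrm{id}_X\in\mathfrak g_0$ defines the grading of $\mathfrak g$, and it acts on $\mathrm{CH}^j_{(s)}$ as $2j-s-g$.

**1.3.** Let $V$ be a finite dimensional irreducible module over $\mathfrak g$ or $\mathfrak g_{\mathbb C}$. A polarization and its inverse complete the grading element to an $\mathfrak{sl}_2$-triple. Hence the extreme degrees of $V$ are $-m$ and $m$, for some integer $m\ge0$ called the depth of $V$.

If a homogeneous vector $v\neq0$ is killed by $\mathfrak g_{-2}$, the Poincaré–Birkhoff–Witt theorem gives
$$V=\mathrm{Sym}(\mathfrak g_2)\cdot U(\mathfrak g_0)\cdot v.$$
So the vectors killed by $\mathfrak g_{-2}$ are exactly those of $V^{-m}$. This space is irreducible under $\mathfrak g_0$, and it generates $V$ under $\mathrm{Sym}(\mathfrak g_2)$. In the same way, the vectors killed by $\mathfrak g_2$ are exactly those of $V^m$.

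## 2. Duality with values in zero-cycles

**2.1.** Let $V$ be an irreducible submodule of layer $s$, of depth $m$. Its lowest piece has codimension $j_0=(g+s-m)/2$. We call $e=j_0-s$ the *level* of $V$. By 1.1 we have $e\ge0$. The highest piece of $V$ has codimension $j_0+m=g-e$, so it consists of cycles of dimension $e$.

Let $\mathrm{CH}_{[e]}$ be the sum, over all layers, of the irreducible submodules of level $e$. Within a layer, the level depends only on the isomorphism class. We therefore get a decomposition
$$\mathrm{CH}(X)=\bigoplus_{e\ge0}\mathrm{CH}_{[e]}\tag{2.1.1}$$
that is compatible with the bigrading.

**2.2. Proposition.** — (i) *We have $\mathcal D(X)\subset\mathrm{CH}_{[0]}$, with equality if $k$ is algebraically closed.*

(ii) *Let $y\neq0$ be an element of $\mathrm{CH}_{[e]}$ of codimension $j$. Then $j\le g-e$, and $y\cdot\ell^{\,g-e-j}\neq0$ for some ample $\ell\in N$. On the other hand, $y\cdot N^i=0$ for $i>g-e-j$.*

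*Proof.* (i) An irreducible submodule of layer $s$ has level $0$ if and only if it has a non-zero piece in codimension $s$. That piece is then its lowest piece. Hence $K$ is the sum of the lowest pieces of $\mathrm{CH}_{[0]}$, and 1.3 gives $\mathrm{CH}_{[0]}=\mathrm{Sym}(N)\cdot K$. The subalgebra generated by $P$ is contained in $K$, and it equals $K$ if $k$ is algebraically closed.

(ii) The module $\mathrm{CH}_{[e]}$ is zero in codimension greater than $g-e$. This gives the first and the last assertion.

Let $i$ be maximal with $y\cdot N^i\neq0$, and take a non-zero $w\in y\cdot N^i$. Then $w$ is killed by $\mathfrak g_2$. So are its components in a decomposition of the layers of $\mathrm{CH}_{[e]}$ into irreducibles. By 1.3 these components lie in the highest pieces, and so $j+i=g-e$. Finally, the $i$th powers of ample classes span $\mathrm{Sym}^i(N)$. ∎

**2.3.** *Proof of Theorem 2.* The first assertion is the case $e=0$ of the proposition, and it gives the uniqueness in the second. For existence, let $y$ be the component of $z$ in $\mathrm{CH}_{[0]}=\mathcal D(X)$. By 2.2(ii), the other components of $z$ are killed by $N^{g-j}$. ∎

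## 3. Relations between algebraically trivial divisors

In Sections 3–5 the field $k$ is algebraically closed. By a *complete intersection* we mean a zero-cycle $H_1\cdots H_g$ on $X^t$ as in (R2). For any zero-cycle $Z=\sum n_x[x]$ on $X^t$, put
$$p_s(Z)=\sum n_x\,d_x^{\,s}\in\mathrm{Sym}^s(P).$$

**3.1. Lemma.** — *Let $C\subset X^t$ be an integral curve and let $f\in k(C)^*$. Then $\mathrm{div}(f)$ is the difference of two complete intersections.*

*Proof.* For $n\gg0$, choose $g-1$ general divisors $H_1,\dots,H_{g-1}\in|M^{\otimes n}|$ containing $C$. They meet in a curve $\Gamma$ that is reduced at the generic point of $C$. Being a local complete intersection, $\Gamma$ has no embedded points.

Let $\tilde f$ be the invertible rational function on $\Gamma$ that equals $f$ at the generic point of $C$ and $1$ at the other generic points. Its ideal of denominators $\mathcal I\subset\mathcal O_\Gamma$ defines a finite subscheme.

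For $m\gg0$ there is a section $\sigma$ of $\mathcal I\otimes M^{\otimes m}$ that vanishes at no generic point of $\Gamma$. Then $\sigma$ and $\tilde f\sigma$ are regular sections of $M^{\otimes m}|_\Gamma$, and by Serre vanishing they lift to $X^t$. If $H$ and $H'$ are the divisors of the lifts, then
$$H_1\cdots H_{g-1}\cdot H'-H_1\cdots H_{g-1}\cdot H=\mathrm{div}(f).\qquad∎$$

**3.2. Proposition.** — *For $s\ge1$, the kernel of $\mathrm{Sym}^s(P)\to\mathrm{CH}^s(X)$ is spanned by the elements $p_s(Z)$ with $Z$ a complete intersection.*

*Proof.* As $M$ is symmetric, the class of a complete intersection $Z$ lies in $\mathrm{CH}^g_{(0)}(X^t)=\mathbb Q\cdot[0]$. Its Fourier transform therefore has codimension $0$. By (1.1.1), $p_s(Z)$ lies in the kernel for all $s\ge1$.

Conversely, let $u$ be in the kernel. By polarization we can write $u=\sum_i a_i\,d_{x_i}^{\,s}$ with $a_i\in\mathbb Q$. Put $n=\max(g,s)$. By Vandermonde's determinant there are $c_1,\dots,c_{n+1}\in\mathbb Q$ with
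$$\sum_m c_m\,m^r=\delta_{rs}\qquad(0\le r\le n).$$

Let $Z=\sum_{i,m}a_ic_m\,[mx_i]$. Then $p_s(Z)=u$, and $p_r(Z)=0$ for all other $r\le n$. By (1.1.1) we get $\mathcal F(Z)=0$, so $Z$ is rationally trivial. By Lemma 3.1, $Z$ is a rational linear combination of complete intersections, as a cycle. Applying $p_s$ gives the assertion. ∎

## 4. The presentation

The goal of this section is to prove Theorem 1. We first impose (R2), which leaves a sum of generalized Verma modules. We then show that (R1) accounts for the singular vectors that generate their maximal submodules.

**4.1.** Let $S=\mathrm{Sym}(N_{\mathbb C}\oplus P_{\mathbb C})$. Let $J_1\subset S$ be the ideal generated by the elements (R1). Let $J_2$ be the ideal generated by all $p_s(Z)$ with $s\ge1$ and $Z$ a complete intersection.

Both ideals map to zero in $\mathrm{CH}(X)_{\mathbb C}$. For $J_2$ this is Proposition 3.2. For $J_1$, note that $\mathrm{CH}^g_{(0)}(X)$ is detected by the degree. Theorem 2 therefore shows that a numerically trivial polynomial in $N$ is zero, which is also [13], Corollary 8.4. This remains true with complex coefficients. So $\ell^{\nu(\ell)+1}=0$, and we may translate this relation.

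By Proposition 3.2 we have
$$S/J_2=\mathrm{Sym}(N_{\mathbb C})\otimes K_{\mathbb C}.\tag{4.1.1}$$
Let $\bar J_1$ be the image of $J_1$ in this ring. We must show that $\bar J_1$ is the whole kernel of the map from (4.1.1) onto $\mathcal D(X)_{\mathbb C}$.

For $\gamma\in\mathfrak g_{2,\mathbb C}$, let $P_\gamma\subset P_{\mathbb C}$ be the span of the classes $d_{\gamma(a)}$ with $a\in X(k)$. We also write $\partial_\alpha$ for the derivation of $S$ given by the formulas in 1.2(c).

**4.2. Lemma.** — (i) *Let $\ell=\ell(\gamma)$ and $r\ge\nu(\ell)$. Then $\ell^{\,r+1-i}\cdot\mathrm{Sym}^i(P_\gamma)\subset J_1$ for $0\le i\le r+1$.*

(ii) *The ideal $J_1$ is stable under $\partial_\alpha$ for all $\alpha\in\mathfrak g_{0,\mathbb C}$.*

*Proof.* (i) For every integer $m$, the ideal $J_1$ contains
$$(t_{ma}^*\ell)^{r+1}=(\ell+m\,d_{\gamma(a)})^{r+1}.$$
It therefore contains each $\ell^{\,r+1-i}d_{\gamma(a)}^{\,i}$. Now polarize in $a$.

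(ii) Let $f\colon X\to X$ be an isogeny. Then $\nu(f^*\ell)=\nu(\ell)$ and $f^*t_{f(a)}^*\ell=t_a^*f^*\ell$. As $f$ is surjective on $X(k)$, the automorphism $f^*$ of $S$ maps $J_1$ into itself.

Let $\alpha\in\mathrm{End}(X)$ and $u\in J_1$. For almost all integers $m$ the map $1+m\alpha$ is an isogeny, so $(1+m\alpha)^*u\in J_1$. This expression is a polynomial in $m$, and hence its linear coefficient $\partial_\alpha u$ lies in $J_1$. The general case follows by linearity in $\alpha$. ∎

Taking $\ell$ ample in (i) gives $\mathrm{Sym}^{g+1}(P_{\mathbb C})\subset J_1$. Also, $p_1(Z)=0$ for every complete intersection $Z$. Hence $J_1+J_2$ is exactly the ideal described in Theorem 1.

**4.3. Lemma.** — *Let $(\gamma,H,\beta)$ be an $\mathfrak{sl}_2$-triple in $\mathfrak g_{\mathbb C}$, with $\gamma$ of degree $2$, $\beta$ of degree $-2$ and $H=[\gamma,\beta]$. Let $v\in K_{\mathbb C}$ satisfy $Hv=-nv$ for an integer $n\ge0$. Then $\ell(\gamma)^{n+1}\otimes v\in\bar J_1$.*

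*Proof.* By (1.2.1), we have $H=-\beta\gamma$, and the relation $[H,\gamma]=2\gamma$ says that $\gamma\beta\gamma=\gamma$. So $(\beta\gamma)^t=\gamma\beta$ is an idempotent. It splits $P_{\mathbb C}$ as $P_0\oplus P_1$, where $P_0$ is its kernel and $P_1\subset P_\gamma$ is its image.

Put $r=\frac12\mathrm{trace}(\beta\gamma)$. By 1.2(c), $H$ acts on $K_{\mathbb C}$ as $\partial_{\beta\gamma}-r$. In particular, the class $1$ is killed by $\beta$ and has $H$-weight $-r$. As it lies in a finite dimensional $\mathfrak{sl}_2$-module, $r$ is a non-negative integer and $\ell(\gamma)^{r+1}=0$ in $\mathrm{CH}(X)_{\mathbb C}$. Hence $r\ge\nu(\ell(\gamma))$.

The derivation $\partial_{\beta\gamma}$ of $\mathrm{Sym}(P_{\mathbb C})$ is diagonalizable. Its eigenspace for the eigenvalue $i$ is $\mathrm{Sym}^i(P_1)\otimes\mathrm{Sym}(P_0)$. We may assume $v\ne0$. Since $\partial_{\beta\gamma}v=(r-n)v$, we have $n\le r$, and $v$ is the image of an element
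$$\tilde v\in\mathrm{Sym}^{r-n}(P_1)\otimes\mathrm{Sym}(P_0).$$
Lemma 4.2(i), with $i=r-n$, gives $\ell(\gamma)^{n+1}\tilde v\in J_1$. ∎

**4.4.** *Proof of Theorem 1.* Write $\mathcal D(X)_{\mathbb C}=\bigoplus_i V_i$, where each $V_i$ is an irreducible $\mathfrak g_{\mathbb C}$-module contained in a single layer. Let $E_i$ be the lowest piece of $V_i$. By the proof of 2.2(i), we have $K_{\mathbb C}=\bigoplus E_i$. The map from (4.1.1) to $\mathcal D(X)_{\mathbb C}$ is thus the direct sum of the maps
$$\mathrm{Sym}(N_{\mathbb C})\otimes E_i\longrightarrow V_i.\tag{4.4.1}$$

Fix $i$ and drop it from the notation. Put $\mathfrak q=(\mathfrak g_{-2}\oplus\mathfrak g_0)_{\mathbb C}$. By 1.2(a), the source of (4.4.1) is the induced module $U(\mathfrak g_{\mathbb C})\otimes_{U(\mathfrak q)}E$, and (4.4.1) is a map of $\mathfrak g_{\mathbb C}$-modules.

By (1.2.1) and 1.2(c), an element $\alpha\in\mathfrak g_{0,\mathbb C}$ acts on each of these induced modules as $\frac12\mathrm{trace}(\alpha)-\partial_\alpha$. So $\bar J_1$ is stable under $\mathfrak g_{0,\mathbb C}$, by Lemma 4.2(ii).

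Choose a Cartan subalgebra of $\mathfrak g_{0,\mathbb C}$. It is also a Cartan subalgebra of $\mathfrak g_{\mathbb C}$, since $\mathfrak g_0$ is the centralizer of the grading element. Choose a system of positive roots that contains the roots of $\mathfrak g_2$. Let $v\in E$ be a lowest weight vector of $V$. For a simple root $\delta$, let $e_\delta$ be a root vector and $H_\delta$ the coroot, and write $H_\delta v=-n_\delta v$.

We use the standard presentation of a finite dimensional irreducible module ([9], §21.4, with the order reversed). It says that $V$ is the quotient of the Verma module generated by $v$ by the submodule generated by the vectors $e_\delta^{\,n_\delta+1}v$. Moreover, these vectors are killed by all negative root vectors.

The induced module is an intermediate quotient. So the kernel of (4.4.1) is generated by the images $w_\delta$ of these vectors. As the $w_\delta$ are killed by $\mathfrak g_{-2}$, this kernel equals
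$$\sum_\delta\ \mathrm{Sym}(N_{\mathbb C})\cdot U(\mathfrak g_{0,\mathbb C})\cdot w_\delta.$$

If $\delta$ is a root of $\mathfrak g_0$, then $w_\delta$ lies in $1\otimes E$, on which (4.4.1) is injective. So $w_\delta=0$. Otherwise $e_\delta=\gamma$ has degree $2$, and $w_\delta=\ell(\gamma)^{n_\delta+1}\otimes v$ lies in $\bar J_1$ by Lemma 4.3.

Since $\bar J_1$ is an ideal stable under $\mathfrak g_{0,\mathbb C}$, it contains the kernel of (4.4.1). This holds for every $i$, and the theorem follows. ∎

**4.5. Remark.** — Fewer classes $\ell$ suffice. Let $\Sigma\subset N_{\mathbb C}$ be stable under pull-back by isogenies $X\to X$, and suppose it contains $\ell(e_\delta)$ for the simple roots $\delta$ of degree $2$. The proof shows that the ideal of relations is generated by $J_2$ and the elements (R1) with $\ell\in\Sigma$.

## 5. Examples

**5.1.** Suppose $\mathrm{End}^0(X)$ is a totally real field $F$, and put $h=g/[F:\mathbb Q]$. The embeddings $\sigma$ of $F$ give decompositions $N_{\mathbb C}=\bigoplus\mathbb C\,\theta_\sigma$ and $P_{\mathbb C}=\bigoplus P_\sigma$, with $\nu(\theta_\sigma)=h$.

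In Remark 4.5 we may take for $\Sigma$ the union of the lines $\mathbb C\,\theta_\sigma$. The relations that involve symmetric classes then reduce to
$$\theta_\sigma^{\,h+1-i}\cdot P_\sigma^{\,i}=0.$$
Let $K_{\mathbf s}\subset K_{\mathbb C}$ be the image of $\bigotimes_\sigma\mathrm{Sym}^{s_\sigma}(P_\sigma)$. We obtain
$$\mathcal D(X)_{\mathbb C}=\bigoplus_{0\le s_\sigma\le h}K_{\mathbf s}\otimes\bigotimes_\sigma\mathbb C[\theta_\sigma]/(\theta_\sigma^{\,h+1-s_\sigma}).$$

**5.2.** Suppose $\mathrm{End}^0(X)$ is an indefinite quaternion algebra over $\mathbb Q$, and write $g=2h$. Then $N$ has dimension $3$ and carries a non-degenerate quadratic form $q$. The non-zero isotropic vectors of $N_{\mathbb C}$ have $\nu=h$.

The simple root vector of degree $2$ is a lowest weight vector of $\mathfrak g_{2,\mathbb C}\cong\mathrm{Sym}^2(\mathbb C^2)$, so it is isotropic. Hence, apart from $J_2$, all relations are generated by
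$$(t_a^*\ell)^{h+1}=0\qquad\text{for }q(\ell)=0.$$
For $a=0$ these have the same form as the relations of [4] for a hyperkähler manifold of dimension $2h$.

## 6. Application: injectivity results

**6.1. Corollary.** — *Let $k$ be any field and let $Q$ be a field extension of $\mathbb Q$. Let $I\subset\mathrm{CH}(X)\otimes Q$ be a subspace that is stable under multiplication by $N$. If $I$ contains no non-zero zero-cycle of layer $s$, then it contains no non-zero homogeneous element of layer $s$ of $\mathcal D(X)\otimes Q$.*

*In particular, for every $X$, the Abel–Jacobi map is injective on layer $1$ of $\mathcal D(X)$ if $k=\mathbb C$. If $k$ is finitely generated and $l\ne\mathrm{char}(k)$, the $l$-adic Abel–Jacobi map is injective on layer $1$ of $\mathcal D(X)\otimes\mathbb Q_l$.*

*Proof.* By Theorem 2, the codimension $j$ part of $\mathcal D(X)$ injects into $\mathrm{Hom}\bigl(\mathrm{Sym}^{g-j}N,\mathrm{CH}_0(X)\bigr)$. This map respects the layers and stays injective after tensoring with $Q$. This gives the first assertion.

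The kernels of the Abel–Jacobi maps are stable under multiplication by $N$. On $\mathrm{CH}^g_{(1)}(X)=X(k)\otimes\mathbb Q$, the complex Abel–Jacobi map is the identity. The $l$-adic one is the Kummer map, which is injective on $X(k)\otimes\mathbb Q_l$ because $X(k)$ is finitely generated. ∎

**6.2.** From now on, $X_0$ is an abelian variety over $\mathbb F=\overline{\mathbb F}_p$, and $X=X_{0,k}$ with $k\supset\mathbb F$ algebraically closed. We use Künnemann's theorem [11] that all layers $s\neq0$ vanish on an abelian variety over $\mathbb F$.

Part (i) of the next lemma is in the spirit of Soulé [17]. Part (ii) is known, see [7], but we include a short proof.

**6.3. Lemma.** — (i) *If $x,y\in X^t(k)$ and $\mathbb F(x,y)$ has transcendence degree at most $1$, then $d_x\cdot d_y=0$.*

(ii) *On a supersingular abelian variety over $k$, the product of any two algebraically trivial divisor classes is zero.*

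*Proof.* (i) The point $(x,y)$ is the image of a $k$-point under a morphism $C\to X_0^t\times X_0^t$, where $C$ is a smooth projective curve over $\mathbb F$. Let $z\in\mathrm{CH}^2(X_0\times C)$ be the product of the two pulled-back Poincaré classes. It satisfies $([m]\times\mathrm{id})^*z=m^2z$.

The motive of $C$ is $\mathbf 1\oplus R^1(J)\oplus\mathbf 1(-1)$, where $J$ is the Jacobian. The first two corresponding components of $z$ lie in $\mathrm{CH}^2_{(2)}(X_0)$ and $\mathrm{CH}^2_{(1)}(X_0\times J)$, so they vanish. The third is the external product of a divisor class on $X_0$ with a point of $C$. It restricts to zero on every geometric fibre over $C$. Hence $d_xd_y=0$.

(ii) It suffices to treat powers of a supersingular elliptic curve $E$, defined over $\mathbb F$. For $x,y\in E^t(k)$, put $\langle x,y\rangle=d_x\times d_y\in\mathrm{CH}^2(E_k\times E_k)$. We must show that this pairing is zero.

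By (i), $\langle x,\alpha x\rangle=0$ for every endomorphism $\alpha$ of $E^t$. Polarizing gives $\langle x,\alpha y\rangle=-\langle y,\alpha x\rangle$. The case $\alpha=1$ shows that the pairing is alternating, so $\langle x,\alpha y\rangle=\langle\alpha x,y\rangle$. Therefore
$$\langle x,\alpha\alpha'y\rangle=\langle\alpha'\alpha x,y\rangle=\langle x,\alpha'\alpha y\rangle.$$
Choose $\alpha$ and $\alpha'$ that do not commute. Then $\alpha\alpha'-\alpha'\alpha$ is surjective on $E^t(k)$, and the pairing vanishes. ∎

**6.4. Corollary.** — *If $k=\overline{\mathbb F_p(t)}$, the ideal of relations between divisor classes on $X$ is generated by the elements* (R1) *and by $\mathrm{Sym}^2(P)$.*

This follows from Theorem 1 and Lemma 6.3(i). Over $\overline{\mathbb Q}$, the same statement is equivalent to the Bloch–Beilinson conjecture that the Albanese kernel of $X^t$ is torsion, and it remains open.

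The last result is a more precise form of Theorem 3. It shows that the vanishing of $d_x^2$ is detected by cohomology at the generic point.

**6.5. Theorem.** — *Let $x\in X_0^t(k)$, and let $W\subset X_0^t$ be the closure of its image. Fix a prime $l\neq p$. The following are equivalent:*

(i) $d_x^2=0$;

(ii) *the restriction map $H^2(X_0^t,\mathbb Q_l)\to H^2(U,\mathbb Q_l)$ is zero for some dense open $U\subset W$;*

(iii) *$\dim W\le1$, or a non-zero multiple of $x$ lies in a supersingular abelian subvariety.*

*Proof.* (iii) ⇒ (i). If $\dim W\le1$, apply Lemma 6.3(i). If $mx$ lies in a supersingular subvariety $B$, then $m\,d_x$ is pulled back from $B^t$, and Lemma 6.3(ii) applies.

(i) ⇒ (ii). Extension of the ground field is injective on rational Chow groups. Hence the square of the Poincaré class vanishes on $X_0\times U$ for some smooth dense open $U\subset W$. On $X_0\times X_0^t$, its cohomology class is a non-degenerate tensor in $H^2(X_0)\otimes H^2(X_0^t)$. This gives (ii).

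(ii) ⇒ (iii). All points of $W(\mathbb F)$ are torsion, so after a translation we may assume $0\in W$. Let $B$ be the abelian subvariety generated by $W$. Suppose that $\dim W\ge2$ and that $B$ has a simple quotient $B_1$ that is not supersingular. We derive a contradiction.

Let $\theta$ be a very ample class on $B$, and let $\theta_1$ be the pull-back of an ample class on $B_1$. As $W\to B_1$ is not constant, we have $\theta_1\cdot\theta^{\dim W-1}\cdot[W]>0$. Cut $W$ with general members of $|\theta|$ down to a surface, and resolve its singularities. We obtain a smooth projective surface $T$ over $\mathbb F$ and a morphism $u\colon T\to B$, with image in $W$ and meeting $U$, such that
$$u^*\theta_1\cdot u^*\theta>0.\tag{6.5.1}$$

The restriction map $H^2(X_0^t)\to H^2(B)$ is surjective. So by (ii), $u^*H^2(B)$ lies in the span of the classes of the curves in $T\setminus u^{-1}(U)$. Choose a finite field $\mathbb F_q$ over which all the above, including these curves, is defined. Frobenius then acts on $u^*H^2(B)$ as multiplication by $q$.

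Let $a,b\in H^1(B,\overline{\mathbb Q}_l)$ be Frobenius eigenvectors. It follows that $u^*(a\cup b)=0$ unless the product of their eigenvalues is $q$.

Frobenius is semisimple on $H^1(B)$. So $\theta_1$ is a sum of products $a\cup a'$ of eigenvectors coming from $B_1$, with eigenvalues $\pi$ and $\pi'=q/\pi$. Similarly, $\theta$ is a sum of products $b\cup b'$ of eigenvectors. By (6.5.1), some $u^*(a\cup a'\cup b\cup b')$ is non-zero.

Then $u^*(a\cup b)$ and $u^*(a'\cup b)$ are both non-zero. This forces $\pi=\pi'$, and so $\pi^2=q$. Since $B_1$ is simple, all its Frobenius eigenvalues are conjugate to $\pi$. Hence $B_1$ is supersingular, a contradiction. ∎

## References

[1] A. Beauville, *Quelques remarques sur la transformation de Fourier dans l'anneau de Chow d'une variété abélienne.* Lecture Notes in Math. 1016, Springer, 1983, 238–260.

[2] A. Beauville, *Sur l'anneau de Chow d'une variété abélienne.* Math. Ann. 273 (1986), 647–651.

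[3] S. Bloch, *Some elementary theorems about algebraic cycles on Abelian varieties.* Invent. Math. 37 (1976), 215–228.

[4] F. Bogomolov, *On the cohomology ring of a simple hyperkähler manifold (on the results of Verbitsky).* Geom. Funct. Anal. 6 (1996), 612–618.

[5] S. Canning et al., *Torelli loci, product cycles, and the homomorphism conjecture for $\mathcal A_g$.* arXiv:2601.04353.

[6] C. Deninger, J. Murre, *Motivic decomposition of abelian schemes and the Fourier transform.* J. reine angew. Math. 422 (1991), 201–219.

[7] N. Fakhruddin, *On the Chow groups of supersingular varieties.* Canad. Math. Bull. 45 (2002), 204–212.

[8] E. Gazaki, *On a filtration of $\mathrm{CH}_0$ for an abelian variety.* Compos. Math. 151 (2015), 435–460.

[9] J. Humphreys, *Introduction to Lie algebras and representation theory.* Graduate Texts in Math. 9, Springer, 1972.

[10] B. Kahn, T. Yamazaki, *Voevodsky's motives and Weil reciprocity.* Duke Math. J. 162 (2013), 2751–2796.

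[11] K. Künnemann, *A Lefschetz decomposition for Chow motives of abelian schemes.* Invent. Math. 113 (1993), 85–102.

[12] E. Looijenga, V. Lunts, *A Lie algebra attached to a projective variety.* Invent. Math. 129 (1997), 361–412.

[13] B. Moonen, *On the Chow motive of an abelian scheme with non-trivial endomorphisms.* arXiv preprint, first posted October 2011.

[14] P. O'Sullivan, *Algebraic cycles on an abelian variety.* J. reine angew. Math. 654 (2011), 1–81.

[15] A. Polishchuk, *Fourier-stable subrings in the Chow rings of abelian varieties.* Math. Res. Lett. 15 (2008), 705–714.

[16] M. Somekawa, *On Milnor $K$-groups attached to semi-abelian varieties.* K-Theory 4 (1990), 105–119.

[17] C. Soulé, *Groupes de Chow et $K$-théorie de variétés sur un corps fini.* Math. Ann. 268 (1984), 317–345.

[18] G. Thompson, *Skew invariant theory of symplectic groups, pluri-Hodge groups and 3-manifold invariants.* Int. Math. Res. Not. (2007).

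[19] C. Voisin, *On the Chow ring of very general abelian varieties and a question of Pirola.* arXiv:2607.07053.
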